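# Conditionally Valid Inference for Winners with Oracle Bayes Precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intervals that cover a winner's effect conditionally on its selection are typically wide, while empirical Bayes intervals are short but lack conditional coverage. We show that, in the normal means model, a well-designed selection rule removes this conflict. The rule draws a random tolerance and picks uniformly among the candidates within that tolerance of the leader. It uses no prior, and its intervals have exact conditional coverage at every mean vector. When many effects are drawn from an unknown distribution with a regular upper tail, these intervals converge to the credible intervals of an oracle who knows that distribution, with no first-order loss in selection quality. For normal or bounded effects, they are asymptotically shorter than unadjusted intervals. We also find the exact price of conditional unbiasedness for light-tailed effects. Over all rules with regret $R$, the smallest limiting mean squared error is the posterior variance plus $\kappa/R^2$, where $\kappa\approx7.57$ is determined by the first zero of the Airy function. Finally, the same rule attains the minimax order of interval length at its regret, even among procedures with only marginal coverage.

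*Keywords:* conditional inference, empirical Bayes, Fisher information, randomized selection, winner's curse

## 1 Introduction

A study that screens many treatments, genes or models usually reports only those that scored best. Their scores overstate their effects, because favorable noise helped them win. Two corrections for this *winner's curse* offer very different guarantees.

The conditional correction asks for coverage given the selection, whatever the true effects may be (Lee et al., 2016; Andrews et al., 2024). It is expensive. When the winner is the largest of several normal observations, every interval with exact conditional coverage has infinite expected length (Hoff and Tokdar, 2025). Randomizing the selection can restore finite length (Tian and Taylor, 2018; Kivaranovic and Leeb, 2024). Bakshi et al. (2026) calibrate an exponential mechanism to a budget on selection regret, and obtain short intervals in simulations. They do not determine the best precision available at a given budget.

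The empirical Bayes correction treats the effects as draws from a common distribution. Its posterior needs no adjustment for selection (Dawid, 1994; Efron, 2011). The resulting intervals can be shorter than unadjusted ones, but they cover only on average over that distribution.

This raises a basic question: *how much precision must conditional validity cost, if the selection rule is designed well?* We show that, to first order, it need cost nothing.

### 1.1 Problem setup

We observe independent scores $T_j\sim\mathcal N(\mu_j,1)$, $j=1,\dots,p$, with $p\ge2$ and order statistics $T_{(1)}>\dots>T_{(p)}$. A selection rule uses $T$ and external randomness to choose a set $\widehat E$ of $k$ winners. Let $J$ be a uniformly drawn member of $\widehat E$. Unless stated otherwise $k=1$, so that $J$ is the winner. For estimates $\widehat\mu_j$, $j\in\widehat E$, define
$$
\mathrm{Regret}=\frac1k\,\mathbb E\Big[\sum_{i\le k}T_{(i)}-\sum_{j\in\widehat E}T_j\Big],\qquad \mathrm{Risk}=\mathbb E(\widehat\mu_J-\mu_J)^2 .
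$$
A subscript $\mu$ indicates a fixed mean vector. A subscript $G$ indicates that the $\mu_j$ are drawn independently from $G$. We write $\phi,\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $z=\Phi^{-1}(1-\alpha/2)$ for a fixed $\alpha\in(0,1)$.

### 1.2 Coverage guarantees

**Conditional guarantees.** Intervals $\mathcal C_j$ have *exact conditional coverage*, and estimates $\widehat\mu_j$ are *conditionally unbiased*, if respectively
$$
\mathbb P_\mu[\mu_j\in\mathcal C_j\mid\widehat E=E]=1-\alpha,\qquad \mathbb E_\mu[\widehat\mu_j\mid\widehat E=E]=\mu_j \tag{1}
$$
for all $\mu\in\mathbb R^p$, all $E$ of positive probability, and all $j\in E$.

**Weaker guarantees.** *Marginal coverage* requires $\mathbb P_\mu[\mu_J\in\mathcal C_J]\ge1-\alpha$ for all $\mu$. *Coverage under $G$* requires only $\mathbb P_G[\mu_J\in\mathcal C_J]\ge1-\alpha$.

Our procedure always satisfies (1). The distribution $G$ is used only to measure precision.

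### 1.3 Contributions and other related work

We introduce one rule, the *tolerance lottery*, and prove three optimality results for it.

1. *Oracle precision* (Theorem 4.1). Its exact conditional intervals converge to the oracle credible intervals. No interval with coverage under $G$ is asymptotically shorter.
2. *The exact trade-off* (Theorem 4.2). For light-tailed $G$ and any $k=o(p)$, we find the smallest limiting risk at regret $R$, over all selection rules and all conditionally unbiased estimators.
3. *Worst-case optimality* (Theorem 5.1). At every $\mu$, the expected length is at most of order $(1+\sqrt{\log p}/R)^{1/2}$. No procedure with the same regret and marginal coverage improves this order in the worst case.

**Why is a new randomization needed?** Existing schemes include splitting, additive noise and randomized p-values (Rasines and Young, 2023a; Zrnic and Jordan, 2023; Perry and Witten, 2026). Proposition 3.2 shows that after Gaussian noise, Laplace noise or a fixed-temperature exponential mechanism, the equal-tailed conditional interval is never shorter than the unadjusted one. Selection lotteries have been studied for their stability (Goldberg et al., 2026). Ours is designed for inference.

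**How does this relate to other adaptive methods?** Zrnic and Fithian (2025) and Shi and Barber (2026) adapt to the number of plausible winners, with marginal coverage. Yu and Hoff (2018) use an estimated prior to shorten exact intervals, and Woody et al. (2022) do so conditionally on a given selection rule. Rasines and Young (2023b) ask when a prior reproduces conditional frequentist inference for a given selection function. Here the selection function is what we design, and no prior is estimated.

The pivot in Section 3 is the standard one for randomized selection. Conditionally unbiased estimation follows Cohen and Sackrowitz (1989) and Tian and Taylor (2018). The link between risk and Fisher information in Lemma C.3 is a selective analogue of an identity of Brown (1971). It is known that a squared Airy density minimizes Fisher information on a half-line at a given mean (see Kostal et al., 2013).

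## 2 Randomized selection by lottery

### 2.1 Randomization scheme

Let $M=T_{(1)}$ and $N(y)=\#\{j:T_j\ge y\}$. Let $-a=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$. For a regret budget $R>0$, put
$$
\beta=\frac{2a}{3R},\qquad h(x)=\beta\,\frac{\mathrm{Ai}(\beta x-a)^2}{\mathrm{Ai}'(-a)^2},\quad x\ge0 .
$$
Appendix A verifies that $h$ is a probability density with
$$
\int xh(x)\,dx=R,\qquad \int\frac{h'(x)^2}{h(x)}\,dx=\frac{\kappa}{R^2},\qquad \kappa=\frac{16a^3}{27}\approx7.57. \tag{2}
$$

**Definition 2.1 (Tolerance lottery).** Draw $X\sim h$ independently of $T$. Select $J$ uniformly from $\{j:T_j\ge M-X\}$.

The selection probabilities are
$$
\pi_j(T)=\mathbb P[J=j\mid T]=\int_{-\infty}^{T_j}\frac{h(M-y)}{N(y)}\,dy. \tag{3}
$$

To select $k>1$ winners, we split the candidates in advance into $k$ groups whose sizes differ by at most one, and run an independent lottery in each. We call this the *grouped lottery*.

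### 2.2 Guarantees on selection quality

**Proposition 2.2.** For every $t$ with distinct entries, the tolerance lottery satisfies
$$
\mathbb E[M-T_J\mid T=t]\le R,\qquad \mathbb P[T_J<M\mid T=t]\le\mathbb P[X\ge t_{(1)}-t_{(2)}].
$$

*Proof.* Both claims follow from $M-T_J\le X$. ∎

Neither bound depends on the number of candidates.

## 3 Inference method

### 3.1 Pivot, interval and point estimate

Let $\Lambda_j(u)$ be the value of (3) when $T_j$ is replaced by $u$ and the other scores $T_{-j}$ are held fixed. This function is positive and Lipschitz. Define
$$
\mathrm{Pivot}_m=\frac{\int_{-\infty}^{T_J}\phi(u-m)\Lambda_J(u)\,du}{\int_{-\infty}^{\infty}\phi(u-m)\Lambda_J(u)\,du},\qquad
\widehat\mu_J=T_J-\frac{\Lambda_J'(T_J)}{\Lambda_J(T_J)} .
$$
The pivot decreases continuously and strictly from $1$ to $0$ as $m$ increases. We report the interval
$$
\mathcal C=[L,U]=\{m:\alpha/2\le\mathrm{Pivot}_m\le1-\alpha/2\}.
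$$
Only sorting and one-dimensional integration are needed. For a winner of rank $n\ge2$, the estimate is $T_J-h(M-T_J)/(n\pi_J)$.

**Theorem 3.1 (Conditional validity).** The interval $\mathcal C$ and the estimate $\widehat\mu_J$ satisfy (1), and $\mathcal C$ misses on each side with conditional probability $\alpha/2$. The same holds for the grouped lottery, with inference carried out within groups.

*Proof.* Given $J=j$ and $T_{-j}$, the score $T_j$ has density $q(u)\propto\phi(u-\mu_j)\Lambda_j(u)$. Hence $\mathrm{Pivot}_{\mu_j}$ is uniform. Moreover,
$$
(q'/q)(T_j)=\mu_j-\widehat\mu_j, \tag{4}
$$
and $\int q'=0$ gives unbiasedness. For the grouped lottery, the other groups are independent of the group containing $j$. ∎

### 3.2 What determines interval length?

The pivot can be formed for any selection rule. For the usual rules, it cannot improve on the unadjusted length $2z$.

**Proposition 3.2.** If a rule has log-concave weights $\Lambda_j$, then $|\mathcal C|\ge2z$ almost surely.

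This covers the hard maximum and the exponential mechanism at a fixed temperature. Since marginals of log-concave functions are log-concave, it also covers the maximum after adding independent log-concave noise. The lottery's weights need not be log-concave. We control its intervals through its risk.

**Lemma 3.3.** For the tolerance lottery, under any $\mathbb P_\mu$ or $\mathbb P_G$ and for every $s>0$,
$$
\max\big\{\mathbb P[L\le\mu_J-s],\ \mathbb P[U\ge\mu_J+s]\big\}\le\frac{9\,\mathrm{Risk}}{\alpha^2s^2}.
$$
Consequently, $\mathbb E|\mathcal C|\le12\sqrt{\mathrm{Risk}}/\alpha$.

## 4 Asymptotic theory

We now fix $G$ and let $p\to\infty$. Let $f$ be the marginal density of $T_1$, and put $\lambda=-f'/f$. By Tweedie's formula (Efron, 2011), the posterior mean and variance of $\mu_1$ given $T_1=t$ are
$$
\delta(t)=t-\lambda(t),\qquad v(t)=\delta'(t)=1-\lambda'(t).
$$

**Assumption 1 (Regular upper tail).** As $t\to\infty$, $v(t)$ converges to a finite limit $v_G$, and either

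- (L) $\lambda(t)\to\infty$ (light tail), or
- (H) $\limsup\lambda(t)<\infty$ (heavy tail).

Necessarily $v_G\le1$, since otherwise $f$ would eventually increase. If $v_G<1$, then (L) holds automatically.

**Remark 1.** The assumption covers the standard examples.

- If the support of $G$ is bounded above, the posterior concentrates at its right endpoint, and $v_G=0$.
- If $G$ is a finite mixture of normals and point masses with largest component variance $A$, one component dominates, and $v_G=A/(1+A)$.
- If $G$ is Laplace or Student, possibly mixed with a point mass, the posterior of $\mu_1-t$ converges with its moments to a normal law of variance one. Then (H) holds and $v_G=1$.

### 4.1 Conditional intervals attain oracle precision

**Theorem 4.1.** Suppose that Assumption 1 holds, $R_p\to\infty$, and $R_p=o(\sqrt{\log p})$.

(i) For the tolerance lottery with budget $R_p$, under $\mathbb P_G$,
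$$
L=\delta(T_J)-z\sqrt{v_G}+o_P(1),\qquad U=\delta(T_J)+z\sqrt{v_G}+o_P(1),\qquad \mathbb E_G|\mathcal C|\to2z\sqrt{v_G}.
$$
The endpoints differ by $o_P(1)$ from those of the equal-tailed credible interval for $\mu_J$ under $G$.

(ii) For the same lottery, $T_J/M\to1$ in probability. If $v_G>0$, then also $\mu_J/\mu_{J^*}\to1$ in probability, where $J^*=\arg\max_jT_j$.

(iii) For any rule with $\mathrm{Regret}_G\le R_p$ and any intervals $\mathcal C'$ with coverage under $G$,
$$
\liminf_{p\to\infty}\mathbb E_G|\mathcal C'|\ge2z\sqrt{v_G}.
$$
Both the rule and the intervals may depend on $G$.

The single choice $R_p=(\log p)^{1/4}$ therefore works for every such $G$. For standard normal effects, the limiting length is $1/\sqrt2$ times the unadjusted length. When all effects are equal, the length tends to zero.

**Remark 2 (Intuition).** For light tails, (3) is roughly $h(M-T_j)/\{pf(T_j)\}$, so the lottery weights candidates by the inverse of the score density. The correction $\Lambda_j'/\Lambda_j$ is then close to Tweedie's correction $\lambda$. In this way selection *increases* the information about $\mu_j$ on the rare event that $j$ wins. This is compatible with the information decomposition of Fithian et al. (2014), which averages over all outcomes, including those in which $j$ loses.

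### 4.2 The exact price of conditional unbiasedness

**Theorem 4.2.** Suppose that Assumption 1 holds with (L), and that $G$ has a finite mean. Fix $R>0$ and let $1\le k=o(p)$. Every sequence of selection rules with $\limsup\mathrm{Regret}_G\le R$, and of conditionally unbiased estimators, satisfies
$$
\liminf_{p\to\infty}\mathrm{Risk}_G\ \ge\ v_G+\frac{16a^3}{27R^2},
$$
even if they depend on $G$. The grouped lottery with budget $R$ satisfies the regret constraint, and its risk converges to this bound.

The optimal randomization thus depends only on the budget. For comparison, the single-winner rule of Bakshi et al. (2026) with budget $q$ selects $j$ with probability proportional to $\exp\{T_j\log p/(q\sigma_s)\}$. Here $\sigma_s^2$ is the empirical variance of the scores plus a fixed constant.

**Corollary 4.3.** Suppose that Assumption 1 holds with (L), and that $G$ has finite variance. After this exponential mechanism with any fixed $q>0$, every sequence of conditionally unbiased estimators has $\mathrm{Risk}_G\to\infty$.

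## 5 Worst-case theory

The next result is finite-sample and makes no assumption on the effects.

**Theorem 5.1.** Let $p\ge2$ and $R\ge(\log p)^{-1/2}$, and put $\ell=(1+\sqrt{\log p}/R)^{1/2}$. There are an absolute constant $C$ and a constant $c_\alpha>0$, depending only on $\alpha$, such that the following hold.

(i) For every $\mu\in\mathbb R^p$, the tolerance lottery satisfies
$$
\mathrm{Risk}_\mu\le1+C\sqrt{\log p}/R,\qquad \mathbb E_\mu|\mathcal C|\le C\ell/\alpha.
$$

(ii) For any rule with $\sup_\mu\mathrm{Regret}_\mu\le R$ and any confidence set $\mathcal C'$ with marginal coverage,
$$
\sup_\mu\mathbb E_\mu|\mathcal C'|\ge c_\alpha\ell.
$$

At a given regret, conditional and marginal coverage therefore have the same minimax length up to constants. A budget of one standard error reduces the Bonferroni order $(\log p)^{1/2}$ to $(\log p)^{1/4}$.

## 6 Conclusion

The cost of conditional inference depends strongly on how the winner is chosen. The tolerance lottery keeps exact conditional coverage, reaches oracle precision for regular effect distributions, and has the optimal worst-case order of length.

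Our optimality results concern independent normal scores with a common known variance, and only Theorem 4.2 treats $k>1$. The limits in Section 4 involve the slowly growing scale $\sqrt{\log p}$, so they need not describe moderate $p$ accurately. Sharp results for correlated scores, and for the nonparametric statistics treated by Bakshi et al. (2026), are left open.

## Appendix A. Proofs for Sections 2 and 3

**Properties of $h$.** Since $\mathrm{Ai}''(s)=s\,\mathrm{Ai}(s)$, the functions $\mathrm{Ai}^2$ and $3s\,\mathrm{Ai}^2$ have antiderivatives $s\,\mathrm{Ai}^2-\mathrm{Ai}'^2$ and $\mathrm{Ai}\,\mathrm{Ai}'-s\,\mathrm{Ai}'^2+s^2\mathrm{Ai}^2$. Integrating over $(-a,\infty)$ gives
$$
\int\mathrm{Ai}^2=\mathrm{Ai}'(-a)^2,\qquad \int\mathrm{Ai}'^2=-\int s\,\mathrm{Ai}^2=\frac a3\,\mathrm{Ai}'(-a)^2 .
$$
These identities yield $\int h=1$ and (2). The simple zero at $-a$ and the standard asymptotics of $\mathrm{Ai}$ at infinity give, with an absolute constant $C$,
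$$
\frac{h}{x^2}+\frac{|h'|}{x}+\frac{h'^2}{h}+|h''|\le CR^{-3}e^{-x/R}. \tag{5}
$$
They also give $h(x)/\int_x^\infty h=O(1+\sqrt x)$ for fixed $R$.

**Proof of Proposition 3.2.** Caffarelli's (2000) theorem states that the increasing map $\psi$ from $Z\sim\mathcal N(0,1)$ to a law with density $\phi$ times a log-concave function is 1-Lipschitz. Apply it to the density proportional to $\phi(u-m)\Lambda_J(u)$, and put $c=\Phi^{-1}(\mathrm{Pivot}_m)$. Since $Z-\psi(Z)$ is nondecreasing in $Z$,
$$
0\le-\partial_m\mathrm{Pivot}_m=\mathrm{Cov}\big(\psi(Z),\mathbf 1\{Z>c\}\big)\le\mathrm{Cov}\big(Z,\mathbf 1\{Z>c\}\big)=\phi(c).
$$
So $\Phi^{-1}(\mathrm{Pivot}_m)$ is 1-Lipschitz in $m$. It falls from $z$ to $-z$ across $\mathcal C$. ∎

**Proof of Lemma 3.3.** Condition on $\mu$, $J$ and $T_{-J}$. Let $q$ and $Q$ be the conditional density and distribution function of $T_J$, and put $I=\int q'^2/q$. By (4), $\mathbb EI=\mathrm{Risk}$. Cauchy–Schwarz gives $q(u)=\int_{-\infty}^uq'\le\sqrt{IQ(u)}$, so $\sqrt Q$ is $(\sqrt I/2)$-Lipschitz.

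Suppose that $L\le\mu_J-s$ when $T_J=t$. Then $\mathrm{Pivot}_{\mu_J-s}\le1-\alpha/2$, and hence
$$
\frac\alpha2Q(t)\le\frac\alpha2\int_{\mathbb R} e^{-s(u-t)}q(u)\,du\le\int_t^\infty e^{-s(u-t)}q(u)\,du\le\frac{\sqrt{IQ(t)}}{s}+\frac{I}{2s^2}.
$$
Solving this quadratic inequality in $\sqrt{Q(t)}$ gives $Q(t)\le9I/(\alpha s)^2$. Since $Q(T_J)$ is uniform, the bound for $L$ follows. The bound for $U$ follows by reflection. Integrating the two tail bounds, each capped at one, proves the last claim. ∎

## Appendix B. A finite-sample risk bound

All our upper bounds rest on Proposition B.2 below. In this appendix the $\mu_i$ are independent with arbitrary laws, which covers both $\mathbb P_\mu$ and $\mathbb P_G$.

**Notation.** Let $Z_i=T_i-\mu_i$, let $f_i$ be the density of $T_i$, and put $\lambda_i(y)=\mathbb E[Z_i\mid T_i=y]$. For $y<M$, define
$$
x=M-y,\qquad A(y)=\{i:y\le T_i<M\},\qquad r_i(y)=\frac{f_i(y)}{\int_y^Mf_i},\qquad r_\bullet(y)=\sum_{i\in A(y)}r_i(y).
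$$
Thus $|A(y)|=N(y)-1$. Unmarked integrals involving $h$ run over $y\in(-\infty,M)$, with $h,h',h''$ evaluated at $x$ and all other functions at $y$. Terms containing an empty sum are zero. Put
$$
D_1=\int\frac{h'\,r_\bullet}{N},\qquad D_2=\int\frac{h\sum_{i\in A}r_i^2}{N(N-1)},\qquad D_3=\int\frac{h'^2/h+|h''|}{N}.
$$

**Lemma B.1.**

(i) For $y<M$, we have $r_i(y)\le\lambda_i(y)_++2+1/x$.

(ii) Let $W_i(y)\ge0$ depend on the data only through $M$ and $\{N(s):s\le y\}$. Then
$$
\mathbb E\sum_{i:T_i<M}W_i(T_i)=\mathbb E\int_{-\infty}^M\sum_{i\in A(y)}W_i(y)r_i(y)\,dy .
$$

*Proof.* (i) Put $c=\lambda_i(y)_++1$. For $0\le s\le1$, Jensen's inequality gives
$$
f_i(y+s)/f_i(y)=\mathbb E[e^{-sZ_i-s^2/2}\mid T_i=y]\ge e^{-cs}.
$$
Hence $r_i\le c/(1-e^{-c(x\wedge1)})\le c+1/(x\wedge1)$.

(ii) Fix $T_{-i}$, with maximum $m$, and fix $y<m$. The value of $W_i(y)$ is the same for all $T_i\in[y,m)$. Also $\mathbb E[r_i(y)\mathbf 1\{y\le T_i<m\}\mid T_{-i}]=f_i(y)$. Multiply by that value, integrate over $y$ and $T_{-i}$, and sum over $i$. ∎

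Since $\sum_{n\ge2}1/\{n(n-1)\}=1$, part (ii) and (5) give, for any event $\Omega$ determined by $M$,
$$
\begin{gathered}
\mathbb E[|D_1|;\Omega]\le p\|h'\|_\infty\mathbb P(\Omega),\qquad D_3\le CR^{-2},\\
\mathbb E[D_2;\Omega]\le\mathbb E\Big[\max_{i:T_i<M}h(M-T_i)r_i(T_i);\,\Omega\Big].
\end{gathered}\tag{6}
$$
The last bound is finite by part (i), because $\mathbb E\lambda_i(T_i)^2\le1$.

**Proposition B.2.** The tolerance lottery satisfies
$$
\mathrm{Risk}\le1+\frac{\kappa}{R^2}+\mathbb E[-D_1+D_2+D_3].
$$

*Proof.* Fix $j$. Put $m=\max_{i\ne j}T_i$ and $n_j(y)=\#\{i\ne j:T_i\ge y\}$. Since $h(0)=0$,
$$
\Lambda_j'(u)=\frac{h(m-u)}{1+n_j(u)}\quad(u<m),\qquad \Lambda_j'(u)=\int_{-\infty}^u\frac{h'(u-y)}{1+n_j(y)}\,dy\quad(u>m). \tag{7}
$$
This function is bounded and has bounded variation. For $u>m$, the weight $\Lambda_j(u)=\mathbb E_X[1/\{1+n_j(u-X)\}]$ is nondecreasing. Thus the jump of $\Lambda_j'$ at $m$ is nonnegative.

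Write $\pi_j'=\Lambda_j'(T_j)$. Gaussian integration by parts gives $\mathbb E[\pi_jZ_j^2]=\mathbb E\pi_j+\mathbb E[Z_j\pi_j']$. Therefore
$$
\mathrm{Risk}=\mathbb E\sum_j\pi_j\Big(Z_j-\frac{\pi_j'}{\pi_j}\Big)^2=1+\mathcal A-\mathcal B,
$$
where
$$
\mathcal A=\mathbb E\sum_j\frac{\pi_j'^2}{\pi_j},\qquad \mathcal B=\mathbb E\sum_jZ_j\pi_j' .
$$

*Upper bound on $\mathcal A$.* By (7) and Cauchy–Schwarz, the leader contributes at most $\int h'^2/(hN)$ to the sum. Define
$$
\Pi(y)=\int_{-\infty}^y\frac{h(M-s)}{N(s)}\,ds,\qquad \varrho=\frac h\Pi,\qquad \Psi=\frac{h^2}{\Pi}.
$$
The other candidates contribute $S=\sum_{n=2}^p\Psi(T_{(n)})/n^2$. We compute $\mathbb ES$ in two ways.

First, Lemma B.1(ii) gives $\mathbb ES=\mathbb E\int h\varrho\,r_\bullet/N^2$.

Second, $\Pi\ge p^{-1}\int_x^\infty h$, so $\varrho=O(1+\sqrt x)$ with a nonrandom constant. Hence $\Psi$ is bounded, vanishes at $-\infty$ and at $M$, and has the integrable derivative
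$$
\Psi'=-2h'\varrho-h\varrho^2/N.
$$
Put $\zeta_n=\sum_{l>n}l^{-2}$. Writing $\Psi(T_{(n)})=-\int_{T_{(n)}}^M\Psi'$ and using $\int\Psi'=0$, we obtain
$$
S=-\int(\zeta_N-\zeta_p)\Psi'=\int\zeta_N\Big(2h'\varrho+\frac{h\varrho^2}{N}\Big).
$$

Subtract the second expression from twice the first, and maximize the integrand over $\varrho$:
$$
\begin{aligned}
\mathbb ES&=\mathbb E\int\Big\{2\varrho\Big(\frac{hr_\bullet}{N^2}-\zeta_Nh'\Big)-\frac{\zeta_Nh\varrho^2}{N}\Big\}\\
&\le\mathbb E\int\Big\{\frac{hr_\bullet^2}{N^3\zeta_N}-\frac{2h'r_\bullet}{N}+N\zeta_N\frac{h'^2}{h}\Big\}.
\end{aligned}
$$
Since $1/(n+1)\le\zeta_n\le1/n$, we have $N^3\zeta_N\ge N(N-1)$ and $N\zeta_N\le1$. By (2),
$$
\mathcal A\le\mathbb E\int\frac{hr_\bullet^2}{N(N-1)}-2\,\mathbb ED_1+\frac\kappa{R^2}+\mathbb E\int\frac{h'^2}{hN}. \tag{8}
$$
The first term is at most $p\,\mathbb ED_2$, so it is finite.

*Lower bound on $\mathcal B$.* A second integration by parts gives $\mathcal B=\sum_j\mathbb E\int f_j(u)\,d\Lambda_j'(u)$. The measure $d\Lambda_j'$ has four parts.

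1. The continuous part on $u<m$ contributes $-\mathbb ED_1$. This is Lemma B.1(ii), applied to the positive and negative parts of $h'/N$.
2. The part on $u>m$ contributes $\mathbb E\int h''/N$, since $h'(0)=0$.
3. The jump at $m$ contributes a nonnegative amount.
4. The remaining jumps occur at the scores $T_i<m$.

For the fourth part, let $m_{ij}$ be the largest score outside $\{i,j\}$. Let $n_{ij}(y)$ count the scores outside $\{i,j\}$ that are at least $y$. By (7), the contribution is
$$
\sum_{i\ne j}\mathbb E\int_{-\infty}^{m_{ij}}\frac{h(m_{ij}-y)f_i(y)f_j(y)}{(n_{ij}(y)+1)(n_{ij}(y)+2)}\,dy
=\mathbb E\int\frac{h\,\big(r_\bullet^2-\sum_{i\in A}r_i^2\big)}{N(N-1)} .
$$
Both sides are zero if $p=2$. To see the equality, note that on $\{i,j\in A(y)\}$ we have $M=m_{ij}$ and $N=n_{ij}+2$. Given the other scores, $r_ir_j\mathbf 1\{i,j\in A(y)\}$ has expectation $f_i(y)f_j(y)$ for $y<m_{ij}$.

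Adding the four parts gives
$$
\mathcal B\ge\mathbb E\int\frac{hr_\bullet^2}{N(N-1)}-\mathbb ED_2-\mathbb ED_1+\mathbb E\int\frac{h''}{N}.
$$
When we subtract this from (8), the terms in $r_\bullet^2$ cancel, and the claim follows. ∎

## Appendix C. Proofs and supporting results for Section 4

### C.1 Preliminaries

Throughout, Assumption 1 holds, probabilities are under $\mathbb P_G$, and constants may depend on $G$. Let $F$ be the distribution function of $T_1$, and put $\bar F=1-F$ and $\eta=f/\bar F$.

For some $c$, we have $\bar F(t)\ge\bar\Phi(t+c)/2$. Hence $M\ge\sqrt{\log p}$ with probability tending to one. Any single-winner rule with regret $o(\sqrt{\log p})$ therefore satisfies
$$
T_J\to\infty\quad\text{and}\quad T_J/M\to1\quad\text{in probability.} \tag{9}
$$

Given $T$ and all external randomness, $\mu_J$ follows the ordinary posterior at $T_J$. Thus every estimator satisfies
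$$
\mathrm{Risk}_G=\mathbb E\,v(T_J)+\mathcal P,\qquad \mathcal P=\mathbb E\big(\widehat\mu_J-\delta(T_J)\big)^2 . \tag{10}
$$

**Lemma C.1.**

(i) As $t\to\infty$, the posterior law of $\mu_1-\delta(t)$ converges weakly to $\mathcal N(0,v_G)$.

(ii) Under (L), $\eta(t)\to\infty$ and $\eta'(t)\to1-v_G$. Moreover, $C_0=\sup_{\mathbb R}|\eta'|$ is finite.

*Proof.* (i) The cumulant generating function at $s$ is $\int_0^s(s-u)v(t+u)\,du$, which tends to $v_Gs^2/2$.

(ii) For large $t$, integrating $(f/\lambda)'=-f-f\lambda'/\lambda^2$ gives
$$
f/\lambda-\bar F=\int_t^\infty f\lambda'/\lambda^2.
$$
Since $\lambda'/\lambda^2\to0$, we have $\bar F\sim f/\lambda$, and so $\eta\to\infty$. Differentiating $f/\lambda^3$ similarly gives $\int_t^\infty f/\lambda^2\sim f/\lambda^3$. Hence $f-\lambda\bar F=(1-v_G+o(1))f/\lambda^2$, and
$$
\eta'=f(f-\lambda\bar F)/\bar F^2\to1-v_G.
$$
On any left half-line, $\eta'=f^2/\bar F^2+f'/\bar F$ is bounded, because $f$ and $f'$ are bounded. ∎

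**Proposition C.2.** Suppose that $\inf_pR_p>0$ and $R_p=o(\sqrt{\log p})$. The tolerance lottery satisfies
$$
\mathrm{Risk}_G\le v_G+\frac{\kappa}{R_p^2}+o(1)\ \text{ under (L)},\qquad \mathrm{Risk}_G\le v_G+\frac{C}{R_p}+o(1)\ \text{ under (H)}.
$$

*Proof.* We apply Proposition B.2 with $R=R_p$, allowing constants to depend on $\inf_pR_p$. All the $r_i$ equal one function $r$. Choose $t_0$ such that, on $[t_0,\infty)$, we have $\eta\ge1$ under (L), or $\lambda\le C$ under (H).

Let $\Omega=\{M\ge t_0+1\}$. Its complement has probability exponentially small in $p$. By (6), Lemma B.1(i) and Cauchy–Schwarz, the complement contributes $o(1)$ to each $\mathbb ED_i$. On $\Omega$,
$$
r(y)\le\|f\|_\infty\Big/\int_{t_0}^{t_0+1}f\le C\qquad\text{for }y<t_0. \tag{11}
$$

*Case (H).* Here $v_G=1$. On $\Omega$, Lemma B.1(i) and (11) give $r\le C+1/x$ for all $y<M$. By (5), $|D_1|\le\int|h'|r\le C/R$ on $\Omega$. By (6), $\mathbb E[D_2+D_3;\Omega]\le C/R$. This proves the claim.

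*Case (L): the main term.* Put $\sigma=\int_y^M\eta$. Then $r=\eta/(1-e^{-\sigma})$, so $r-\eta=re^{-\sigma}$. It follows that
$$
r_\bullet/N=\eta+re^{-\sigma}-r/N.
$$
Integration by parts gives
$$
\mathbb E\int h'\eta=\mathbb E\,\eta'(M-X)\to1-v_G,
$$
by Lemma C.1, because $M-X\to\infty$ in probability. Restricting to $\Omega$ does not change this limit.

*Case (L): the remainder.* Let $W=p\bar F(M)$. Given $M$, the count $N-1$ is binomial with $p-1$ trials and success probability $\theta\ge\bar F(M)(e^\sigma-1)$. Therefore
$$
\mathbb E[1/N\mid M]\le\min\{1,1/(p\theta)\}\le C(1+W^{-1/2})e^{-\sigma/2}.
$$
Since $D_2\le\int hr^2/N$, the bound (5) gives
$$
\mathbb E\Big[\Big|D_1-\int h'\eta\Big|+D_2+D_3\,\Big|\,M\Big]\le C(1+W^{-1/2})\int_0^\infty\frac{e^{-x/R}}{R^3}(1+xr)^2e^{-\sigma/2}\,dx. \tag{12}
$$

On $\Omega$, split the integral at $y=t_0$. For $y\ge t_0$, we have $x\le\sigma$ and $x\eta(y)\le\sigma+C_0x^2/2$. Together with $r\le\eta(1+1/\sigma)$, this gives $xr\le(1+\sigma)(1+C_0\sigma)$. For $y<t_0$, we use (11) and $\sigma\ge M-t_0$. The integral in (12) is thus at most
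$$
C\int_0^{M-t_0}e^{-\sigma/4}\,dx+Ce^{-(M-t_0)/2}.
$$
This function of $M$ is bounded, since $\sigma\ge x$ in the integral. It tends to zero as $M\to\infty$ by dominated convergence, since $\sigma\to\infty$ for each $x>0$.

Finally, $\mathbb P[W\le s]\le s$, so $W^{-1/2}$ is uniformly integrable. The expectation of (12) over $\Omega$ therefore tends to zero. ∎

### C.2 Proof of Theorem 4.1

Write $v_*=v_G$. By (9), $\liminf\mathbb E\,v(T_J)\ge v_*$. For the lottery, Proposition C.2 and (10) then give
$$
\mathrm{Risk}_G\to v_*,\qquad \mathbb E\big(\widehat\mu_J-\delta(T_J)\big)^2\to0. \tag{13}
$$

**Part (i).** By Lemma 3.3, $|\mathcal C|$ is uniformly integrable. By Lemma C.1, the credible interval has endpoints $\delta(T_J)\pm z\sqrt{v_*}+o_P(1)$. It therefore suffices to prove the expansions of $L$ and $U$. If $v_*=0$, they follow from (13) and Lemma 3.3. Suppose that $v_*>0$.

*Step 1: the conditional law is asymptotically normal.* Since $\mu_J-\delta(T_J)=O_P(1)$ and $\delta'\to v_*$, we have $\mu_J\to\infty$ in probability. Put $\xi=T_J-\delta^{-1}(\mu_J)$, setting $\delta^{-1}=0$ outside the range of $\delta$. The mean value theorem and (13) show that $\xi=O_P(1)$ and
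$$
\delta(T_J)-\mu_J=v_*\xi+o_P(1),\qquad \widehat\mu_J-\mu_J=v_*\xi+o_P(1). \tag{14}
$$

Let $\mathcal F$ be generated by $(\mu,J,T_{-J})$, and let $Q_p$ be the distribution function of $\xi$ given $\mathcal F$. For fixed $c$, the Stein equation
$$
g'(u)-v_*ug(u)=\mathbf 1\{u\le c\}-\Phi(c\sqrt{v_*})
$$
has a Lipschitz solution with $g$ and $ug(u)$ bounded (Chen et al., 2011, Chapter 2). Integration by parts and (4) give
$$
Q_p(c)-\Phi(c\sqrt{v_*})=\mathbb E\big[(\widehat\mu_J-\mu_J-v_*\xi)\,g(\xi)\mid\mathcal F\big].
$$
The integrand is $o_P(1)$ and bounded in $L^2$, so it tends to zero in $L^1$. By monotonicity, $\sup_c|Q_p(c)-\Phi(c\sqrt{v_*})|\to0$ in probability.

*Step 2: an upper bound on $U$.* For any $s$,
$$
\mathrm{Pivot}_{\mu_J+s}=\int_{-\infty}^{\xi}e^{su}\,dQ_p(u)\Big/\int_{-\infty}^\infty e^{su}\,dQ_p(u).
$$
For $s\ge0$, the function $e^{su}\mathbf 1\{u\le c\}$ has total variation at most $2e^{sc}$. By Step 1, its $Q_p$-integral converges in probability to the normal integral, uniformly over compact sets of $(s,c)$ with $s\ge0$. Bound the denominator below by such a truncated integral, and then let the truncation level grow. For any random $s=O_P(1)$, this gives
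$$
\mathrm{Pivot}_{\mu_J+s}\le\Phi\big(\sqrt{v_*}\,\xi-s/\sqrt{v_*}\big)+o_P(1)\qquad\text{on }\{s\ge0\}.
$$
Take $s=\delta(T_J)+z\sqrt{v_*}+\epsilon-\mu_J$ with $\epsilon>0$. By (14), the right side tends to $\Phi(-z-\epsilon/\sqrt{v_*})<\alpha/2$. Hence
$$
\mathbb P\big[U>\delta(T_J)+z\sqrt{v_*}+\epsilon,\ \ \mu_J\le\delta(T_J)\big]\to0 .
$$
The first event is determined by $(T,J)$. Given $(T,J)$, the probability of the second tends to $1/2$ in probability, by Lemma C.1. So the first event alone has probability tending to zero.

*Step 3: equality.* Exact coverage and Lemma C.1 give
$$
\frac\alpha2=\mathbb P[\mu_J>U]=\mathbb E\,\bar\Phi\Big(\frac{U-\delta(T_J)}{\sqrt{v_*}}\Big)+o(1).
$$
By Step 2, the bounded integrand is at least $\alpha/2-o_P(1)$. It must therefore converge to $\alpha/2$ in probability, which is the expansion of $U$. The argument for $L$ is symmetric.

**Part (ii).** The first claim is (9). For the second, both $\mu_J-\delta(T_J)$ and $\mu_{J^*}-\delta(M)$ are $O_P(1)$, and $\delta(t)\sim v_*t$.

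**Part (iii).** We may assume that $v_*>0$. By (9) and Lemma C.1, the posterior probability of the interval $\mathcal C'$ is at most $2\Phi(|\mathcal C'|/(2\sqrt{v_*}))-1+o_P(1)$. Since $\Phi$ is concave on $[0,\infty)$, Jensen's inequality gives
$$
1-\alpha\le2\Phi\Big(\frac{\mathbb E|\mathcal C'|}{2\sqrt{v_*}}\Big)-1+o(1),
$$
which proves the claim. ∎

### C.3 Proof of Theorem 4.2

The next lemma says that the excess risk $\mathcal P$ in (10) is at least the Fisher information of the winning score.

**Lemma C.3.** For any $k$, any selection rule, any conditionally unbiased estimator and any $g\in C_c^\infty(\mathbb R)$,
$$
\mathcal P\ge\mathbb E\big[2g'(T_J)-g(T_J)^2\big].
$$

*Proof.* We may assume that $\mathcal P<\infty$. Let $\phi_p$ be the standard normal density on $\mathbb R^p$, and put
$$
\pi_j(t)=\mathbb P[J=j\mid T=t],\qquad e_j(t)=\mathbb E[\widehat\mu_J\mathbf 1\{J=j\}\mid T=t].
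$$
Conditional unbiasedness gives
$$
\int e_j\phi_p\,e^{\mu^\top t}\,dt=\mu_j\int\pi_j\phi_p\,e^{\mu^\top t}\,dt\qquad\text{for all }\mu\in\mathbb R^p .
$$
The integrals converge absolutely for every real $\mu$, so the identity extends analytically to imaginary $\mu$. Fourier inversion then gives
$$
\int e_j\phi_p\,\psi=\int\pi_j\phi_p\,\partial_j\psi\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^p).
$$

Take $\psi(t)=g(t_j)\chi(t_{-j})\prod_if(t_i)/\phi(t_i)$, where $\chi$ is a smooth cutoff. Note that $(\log(f/\phi))'=\delta$. Letting $\chi\uparrow1$ and summing over $j$ yields
$$
\mathbb E\big[(\widehat\mu_J-\delta(T_J))\,g(T_J)\big]=\mathbb E\,g'(T_J).
$$
The claim follows by expanding $\mathbb E(\widehat\mu_J-\delta(T_J)-g(T_J))^2\ge0$. ∎

*Lower bound.* Define $b$ by $\bar F(b)=k/p$, so that $b\to\infty$. Since $\eta\to\infty$, for each $\epsilon>0$ we have
$$
p\bar F(b+\epsilon)/k\to0,\qquad p\bar F(b-\epsilon)/k\to\infty.
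$$
Markov's and Chebyshev's inequalities give $T_{(k)}-b\to0$ and $(T_J-b)_+\to0$ in probability.

Pairing each selected candidate outside the top $k$ with an omitted one inside it shows that $\mathbb E(T_{(k)}-T_J)_+\le\mathrm{Regret}_G$. Hence $b-T_J$ is tight, and every subsequential weak limit $Y$ satisfies $Y\ge0$ and $\mathbb EY\le R$. In particular, $\liminf\mathbb E\,v(T_J)\ge v_G$. Along such a subsequence, Lemma C.3 applied to $t\mapsto-g(b-t)$ gives
$$
\liminf\mathcal P\ge\mathbb E[2g'(Y)-g(Y)^2]\qquad\text{for all }g\in C_c^\infty(\mathbb R). \tag{15}
$$

For $a'<a$, consider
$$
g(y)=-2\beta\,\frac{\mathrm{Ai}'(\beta y-a')}{\mathrm{Ai}(\beta y-a')}.
$$
It is smooth on a neighborhood of $[0,\infty)$, with $g^2=O(1+y)$ and $2g'-g^2=4\beta^2(a'-\beta y)$. Since $\mathbb EY<\infty$, smooth truncation and dominated convergence extend (15) to this $g$. Letting $a'\uparrow a$ gives
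$$
\liminf\mathcal P\ge4\beta^2(a-\beta R)=\kappa/R^2.
$$
With (10), this proves the lower bound.

*Attainment.* The group sizes tend to infinity, so Proposition C.2 gives $\limsup\mathrm{Risk}_G\le v_G+\kappa/R^2$. It remains to check the regret. First, since $\eta\to\infty$,
$$
\frac1k\mathbb E\sum_{i\le k}T_{(i)}\le b+\mathbb E[T_1-b\mid T_1>b]=b+o(1).
$$
Next, fix $K>0$ and choose $t_K$ with $\eta\ge K$ on $[t_K,\infty)$. For large $p$, the maximum $M_n$ of a group of size $n\ge p/(2k)$ satisfies
$$
\mathbb E(b-M_n)_+=\int_{-\infty}^bF^n\le F(t_K)^{n-1}\int_{-\infty}^{t_K}F+\int_0^\infty\exp(-e^{Ks}/2)\,ds\le o(1)+\frac CK .
$$
Here we used that $G$ has a finite mean. As $K$ is arbitrary, $\mathbb EM_n\ge b-o(1)$. Proposition 2.2 now gives $\mathrm{Regret}_G\le R+o(1)$. ∎

### C.4 Proof of Corollary 4.3

By the law of large numbers, for some $c>0$ the inverse temperature exceeds $c\log p$ with probability tending to one. On that event,
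$$
\mathbb P[M-T_J>\epsilon\mid T]\le N(M-2/c)\,p^{-c\epsilon}+p^{-1}.
$$
Let $\bar F(b)=1/p$. Since $\eta$ is $C_0$-Lipschitz, for $t\le b$ we have
$$
\eta(t)^2\le2C_0\int_{-\infty}^t\eta\le2C_0\log p.
$$
Hence $\mathbb EN(b-K)=e^{O(\sqrt{\log p})}$ for fixed $K$. Because $M-b\to0$ in probability, it follows that $b-T_J\to0$ in probability. The argument from (15) now applies with $Y=0$, and gives $\liminf\mathcal P\ge\kappa/R^2$ for every $R>0$. ∎

## Appendix D. Proof of Theorem 5.1

**Part (i).** For fixed $\mu$ and $i\in A(y)$, we have $\lambda_i(y)=y-\mu_i\le Z_i$. Lemma B.1 thus gives $r_i\le Z^*+2+1/x$, where $Z^*=\max_i(Z_i)_+$ satisfies $\mathbb EZ^*\le C\sqrt{\log p}$. By (5) and (6),
$$
\mathbb E\big[|D_1|+D_2+D_3\big]\le C\big(\sqrt{\log p}/R+R^{-2}\big).
$$
Since $R^{-2}\le\sqrt{\log p}/R$, Proposition B.2 gives the risk bound. Lemma 3.3 gives the length bound.

**Part (ii).** It suffices to bound $\mathbb E_G|\mathcal C'|$ from below for some prior $G$. Put $V=\epsilon\sqrt{\log p}/R$, where the small constant $\epsilon\in(0,1)$ depends only on $\alpha$. Then $V\le\epsilon\log p$.

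If $V<4$, take $G=\mathcal N(0,1)$. The posterior density is at most one, so $\mathbb E_G|\mathcal C'|\ge1-\alpha$. This suffices, because $\ell^2<1+4/\epsilon$.

If $V\ge4$, then $p\ge3$. For $B>0$, let $G$ have density proportional to $\exp\{(1-1/V)m^2/2\}$ on $[-2B,-B]$, and define $F,\lambda,\eta$ as before. The posterior at $t$ is $\mathcal N(Vt,V)$ restricted to $[-2B,-B]$.

With $t^*=-3B/(2V)$, we have $\bar\Phi(2B)\le\bar F(t^*)\le\bar\Phi(B/2)$. By continuity we can choose $B$ so that $\bar F(t^*)=1/p$. Then $B\ge c_0\sqrt{\log p}$ for an absolute constant $c_0>0$. In particular, $B\ge\sqrt V$ if $\epsilon\le c_0^2$.

Let $d=B/(4V)$ and
$$
\mathcal W=[t^*-2d,\ t^*+2d]=[-2B/V,\ -B/V].
$$
For $t\in\mathcal W$, the point $Vt$ lies in the support of $G$, which has length at least $\sqrt V$. The posterior density is therefore at most $3/\sqrt V$.

For all $t\ge-2B/V$, we have $\lambda(t)\ge t+B\ge B/2$, and hence $\eta(t)\ge B/2$. Consequently,
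$$
\mathbb P_G[M>t^*+d]\le e^{-Bd/2},\qquad \mathbb P_G[M<t^*-d]\le\exp(-e^{Bd/2})\le e^{-Bd/2}.
$$
Markov's inequality gives $\mathbb P_G[M-T_J>d]\le R/d$. Thus, for $\epsilon$ small enough,
$$
\mathbb P_G[T_J\notin\mathcal W]\le2e^{-c_0^2/(8\epsilon)}+\frac{4\epsilon}{c_0}\le\frac{1-\alpha}2 .
$$
Marginal coverage now implies
$$
1-\alpha\le\frac{1-\alpha}{2}+\frac{3\,\mathbb E_G|\mathcal C'|}{\sqrt V}.
$$
Therefore $\mathbb E_G|\mathcal C'|\ge(1-\alpha)\sqrt V/6\ge c_\alpha\ell$. ∎
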